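# A short proof that imposing the Adem relations is dual to an inclusion of modular invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kechagias proved that the map imposing the Adem relations in the Dyer–Lashof algebra is dual to the inclusion of an algebra of Dickson–Mùi invariants in an algebra of Borel invariants. We give a short proof from the definitions, for all primes and including Bocksteins. The invariants are the coefficients of a composite of $n$ elementary substitutions, and an Adem relation involves only two adjacent factors. The proof also yields the admissible basis and the structure of the dual Dyer–Lashof algebra, both of which the original proof assumes.

## 1. Previous results and what is new

Let $R[n]$ be the length $n$ part of the mod $p$ Dyer–Lashof algebra. Let $T[n]$ be the corresponding space before the Adem relations are imposed, and let $\rho:T[n]\to R[n]$ be the quotient map.

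Madsen [7] for $p=2$, and May [3] for odd $p$, computed the algebra $R[n]^*$. Kechagias [5] identified $R[n]^*$ and $T[n]^*$ with algebras of invariants of Dickson and Mùi [8]. The main theorem of [6], Theorem 4.15, says that under these identifications $\rho^*$ is the natural inclusion. The case $p=2$ is credited there to Mùi; see [9].

The proof in [6] starts from these structure theorems. For each of three families of primitives in $R[n]$, it then determines all words that the Adem relations carry to that primitive. The three key propositions (4.10, 4.12 and 4.14) are proved in a separate, longer version of the paper.

Pengelley and Williams [10] prove a variant without Bocksteins for other groups. Closest in method to this note are the descriptions of the lambda algebra by localized invariants, due to Singer [11] and to Hưng and Sum [4]. These concern the Adem relations without the excess condition.

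**What is new** is the proof, which quotes no theorem about invariants or about the Dyer–Lashof algebra. It rests on two observations.

1. Once the even and odd invariants are written as the coefficients of one composite, the passage from length two to length $n$ is just associativity. This handles all three families at once, and no word is ever reduced explicitly.
2. The excesses of the tails of a word are additive on the dual monomials. They identify $T[n]^*$, prove that the inclusion exists, and supply the monomial order that finishes the proof.

Several ingredients are borrowed, and we prove what we need of each. The coordinates $u_k,v_k$, up to normalization, and the idea of reducing to length two come from [11, 4]. The recursions (4) are classical (Dickson, Mùi). Lemma 3 is a form of the residue argument of Bullett–Macdonald [1] and Steiner [12]. Triangularity arguments appear in [3] and in Chơn [2], whose indexing of products of invariants we use.

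## 2. Statement

We work over $\mathbb F_p$, with graded duals. For $p=2$, omit all Bocksteins and all elements of odd degree; our degrees and excesses are then twice the usual ones.

### Operations

Let $F$ be the free algebra on letters $\beta^\epsilon f^i$ of degree $2(p-1)i-\epsilon$, where $\epsilon\in\{0,1\}$ and $i\ge\epsilon$. Its coproduct is the map of graded algebras given by

$$\psi f^i=\sum_{a+b=i}f^a\otimes f^b,\qquad \psi\,\beta f^i=\sum_{a+b=i}(\beta f^a\otimes f^b+f^a\otimes\beta f^b),$$

where $\beta f^0=0$. Let $F[n]$ be the span of the words $w=\beta^{\epsilon_1}f^{i_1}\cdots\beta^{\epsilon_n}f^{i_n}$. It is finite-dimensional in each degree. Its dual has the product $(\phi\phi')(w)=\sum\phi(w')\phi'(w'')$, where $\psi w=\sum w'\otimes w''$.

The excess of the tail of $w$ starting at position $t$ is

$$e_t=2i_t-\epsilon_t-\sum_{k>t}\bigl(2(p-1)i_k-\epsilon_k\bigr).\tag{1}$$

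The *lower indices* of $w$ are the numbers $(e_t+\epsilon_t)/2$. Call $w$

- *allowable* if $e_t\ge0$ for all $t$;
- *admissible* if $i_t\le pi_{t+1}-\epsilon_{t+1}$ for all $t<n$;
- *basic* if it is both.

Let $T$ be the quotient of $F$ by the ideal generated by the words of negative excess. Appending letters on the right cannot increase excess, so the allowable words form a basis of $T[n]$.

The Dyer–Lashof algebra $R$ is the quotient of $T$ by the ideal generated by the *Adem elements*. For $\epsilon\in\{0,1\}$ and $r>ps\ge 0$ these are

$$\beta^\epsilon f^rf^s-\sum_i(-1)^{r+i}\binom{(p-1)(i-s)-1}{pi-r}\beta^\epsilon f^{r+s-i}f^i,\tag{A1}$$

and for $r\ge ps>0$ they are

$$\begin{aligned}\beta^\epsilon f^r\beta f^s&-(1-\epsilon)\sum_i(-1)^{r+i}\binom{(p-1)(i-s)}{pi-r}\beta f^{r+s-i}f^i\\&+\sum_i(-1)^{r+i}\binom{(p-1)(i-s)-1}{pi-r-1}\beta^\epsilon f^{r+s-i}\beta f^i.\end{aligned}\tag{A2}$$

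Here $\binom ab$ is the coefficient of $z^b$ in $(1+z)^a$. A nonzero term has $i>s$, except in the first sum of (A2), where $i\ge s$. Its binomial coefficient therefore has $0\le b\le a$, which makes both superscripts positive. So the sums may be taken over all $i\in\mathbb Z$.

### Invariants

Work in $H=E(x_1,\dots,x_n)\otimes\mathbb F_p(y_1,\dots,y_n)$, where $E$ denotes an exterior algebra, $|x_j|=1$ and $|y_j|=2$. Define two kinds of $k\times k$ determinant, with columns indexed by $j=1,\dots,k$:

- $L_{k,i}$, for $0\le i\le k$, has rows $(y_j^{p^l})$ for $0\le l\le k$, $l\ne i$;
- $M_{k;i}$, for $0\le i<k$, has first row $(x_j)$, followed by the rows $(y_j^{p^l})$ for $0\le l<k$, $l\ne i$.

Put $L_k=L_{k,k}$, with $L_0=1$. This is nonzero because its diagonal monomial occurs only once. Set

$$d_{k,i}=L_{k,i}/L_k,\qquad \mu_{k,i}=M_{k;i}L_k^{p-2},\qquad h_k=(L_k/L_{k-1})^{p-1},\qquad N_k=\mu_{k,k-1}.$$

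Since $L_{k,0}=L_k^p$, we have $d_{k,0}=L_k^{p-1}=h_1\cdots h_k$.

In the following table $1\le s<t\le n$ and $0\le i<j<n$ when two indices occur. A single index ranges over $1\le t\le n$ or $0\le i<n$. The symbol $a^{[l]}$ means $l$ copies of $a$.

| Functional | Dual to the word with lower indices | Bocksteins at | Invariant |
|---|---|---|---|
| $\zeta_t$ | $(0^{[t-1]},1,0^{[n-t]})$ | none | $h_t$ |
| $\nu_t$ | $(\frac12^{[t-1]},1,0^{[n-t]})$ | $t$ | $N_t$ |
| $\upsilon_{s,t}$ | $(0^{[s-1]},\frac12^{[t-s]},1,0^{[n-t]})$ | $s,\ t$ | $N_sN_t/d_{s,0}$ |
| $\xi_i$ | $(0^{[i]},1^{[n-i]})$ | none | $d_{n,i}$ |
| $\tau_i$ | $(\frac12^{[i]},1^{[n-i]})$ | $i+1$ | $\mu_{n,i}$ |
| $\sigma_{i,j}$ | $(0^{[i]},\frac12^{[j-i]},1^{[n-j]})$ | $i+1,\ j+1$ | $\mu_{n,i}\mu_{n,j}/d_{n,0}$ |

Let $\mathcal B$ be the algebra generated by the invariants in the first three rows. Let $\mathcal D$ be the algebra generated by those in the last three. In [6] these are written $S(E(n))^{B_n}\otimes B[n]$ and $S(E(n))^{GL_n}\otimes D[n]$.

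**Theorem.** *For every prime $p$ and every $n\ge1$, the coproduct descends to $T[n]$ and $R[n]$, and the following hold.*

**(a)** *With duals taken in the basis of allowable words, the first three rows define an algebra isomorphism $\Phi_T:T[n]^*\to\mathcal B$.*

**(b)** *The basic words form a basis of $R[n]$. With duals taken in this basis, the last three rows define an algebra isomorphism $\Phi_R:R[n]^*\to\mathcal D$.*

**(c)** *We have $\mathcal D\subset\mathcal B$, and the inclusion $\hat\imath$ satisfies $\Phi_T\rho^*=\hat\imath\,\Phi_R$. That is, under these identifications,*

$$\langle\phi,\rho(w)\rangle=\langle\hat\imath(\phi),w\rangle\qquad(\phi\in\mathcal D,\ w\in T[n]).$$

Part (c) is [6, Theorem 4.15]. The table is the identification of [6, Theorem 4.2], indexed so that degrees agree. In Mùi's normalization its last entry is $-M_{n;i,j}L_n^{p-2}$. This sign is forced by the relation $\tau_i\tau_j=\sigma_{i,j}\xi_0$ of [6, Theorem 4.1].

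## 3. Proof

### Step 1. The invariants are the coefficients of a composite

Put

$$u_k=N_k/h_k,\qquad v_k=h_k/(h_1\cdots h_{k-1})^{p-1}.$$

Then $d_{k,0}=h_kd_{k-1,0}=v_kd_{k-1,0}^p$, and so

$$d_{n,0}=v_1^{p^{n-1}}\cdots v_{n-1}^p\,v_n.\tag{2}$$

For an odd variable $X$ and an even variable $Y$, define the substitutions

$$g_k(X,Y)=(X-u_kY,\ \ Y-Y^p/v_k),$$

$$G_k(X,Y)=\Bigl(X-\sum_{i=0}^{k-1}(-1)^i\frac{\mu_{k,i}}{d_{k,0}}Y^{p^i},\ \ \sum_{i=0}^{k}(-1)^i\frac{d_{k,i}}{d_{k,0}}Y^{p^i}\Bigr).$$

**Lemma 1.** $G_k=g_k\circ\cdots\circ g_1$.

*Proof.* Expanding determinants along the last column gives

$$G_k(x_{k+1},y_{k+1})=(-1)^k\bigl(M_{k+1;k}/L_k,\ \ L_{k+1}/L_k^p\bigr),\tag{3}$$

as an identity in indeterminates $x_{k+1},y_{k+1}$. Hence $G_k$ vanishes at $(x_1,y_1),\dots,(x_k,y_k)$. It is the only pair of the form

$$\Bigl(X+\sum_{0\le i<k}*\,Y^{p^i},\ \ Y+\sum_{1\le i\le k}*\,Y^{p^i}\Bigr)$$

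that does so, because the linear systems for the coefficients have determinants $L_k$ and $L_k^p$.

By (3), the point $(\bar x,\bar y)=G_{k-1}(x_k,y_k)$ satisfies $\bar x/\bar y=u_k$ and $\bar y^{p-1}=v_k$. So $g_k(\bar x,\bar y)=0$. Thus $g_k\circ G_{k-1}$ has the above form and vanishes at all $k$ points. It therefore equals $G_k$. Finally, $G_0$ is the identity. ∎

Comparing coefficients in $G_k=g_k\circ G_{k-1}$ gives, for $0\le i<k$,

$$d_{k,i}=h_kd_{k-1,i}+d_{k-1,i-1}^p,\qquad \mu_{k,i}=h_k\mu_{k-1,i}+N_kd_{k-1,i}.\tag{4}$$

Here $d_{i,i}=1$, and we set $d_{k,-1}=\mu_{i,i}=0$.

### Step 2. Words are dual to monomials

The function $v_k$ lies in $\mathbb F_p(y_1,\dots,y_k)$ and depends on $y_k$. The element $u_k$ is a linear combination of $x_1,\dots,x_k$ in which $x_k$ has nonzero coefficient. So $H$ contains the algebra

$$\Lambda_n=E(u_1,\dots,u_n)\otimes\mathbb F_p[v_1^{\pm1},\dots,v_n^{\pm1}],\qquad |u_k|=-1,\quad |v_k|=2(p-1).$$

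To a word $w$ attach the monomial

$$m_w=u_1^{\epsilon_1}\cdots u_n^{\epsilon_n}v_1^{i_1}\cdots v_n^{i_n}.$$

For $\phi\in\Lambda_n$, let $\langle\phi,w\rangle$ be the coefficient of $m_w$ in $\phi$.

The coefficient of $w'\otimes w''$ in $\psi w$ equals the coefficient of $m_w$ in $m_{w'}m_{w''}$. Indeed, on both sides the superscripts add, the sets of Bockstein positions form a disjoint union, and the sign is that of the shuffle of these two sets. We may therefore identify the algebra $F[n]^*$ with the span of the $m_w$. Then

$$R[n]^*\subset T[n]^*\subset F[n]^*\subset\Lambda_n,$$

and the first inclusion is $\rho^*$. Our task is to identify the first two spaces and the functionals in the table.

Formula (1) defines $e_t$ on every monomial of $\Lambda_n$, and $e_t$ is additive on nonzero products. If all $e_t\ge0$, downward induction on $t$ gives $i_t\ge\epsilon_t$, so the monomial comes from a word. Hence $T[n]^*$ is the span of the monomials with all $e_t\ge0$.

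A monomial can also be written $u^\epsilon h_1^{a_1}\cdots h_n^{a_n}$, where

$$a_t=i_t-(p-1)\sum_{k>t}i_k,\qquad e_t=2a_t-\epsilon_t+\sum_{k>t}\epsilon_k.\tag{5}$$

Its lower indices are $a_t+\frac12\sum_{k>t}\epsilon_k$. Since $N_t=u_th_t$, the first three invariants in the table are exactly the monomials of the corresponding words. So the next lemma proves (a).

**Lemma 2.** $\mathcal D\subset\mathcal B=T[n]^*$.

*Proof.* By (5), the nonzero entries of $(e_1,\dots,e_n)$ are as follows:

- for $h_t$, a $2$ in position $t$;
- for $N_t$, a $1$ in each of the positions $1,\dots,t$;
- for $N_sN_t/d_{s,0}$, a $1$ in each of the positions $s+1,\dots,t$.

Thus $\mathcal B\subset T[n]^*$.

Conversely, let $w$ be allowable. Group its Bockstein positions into consecutive pairs, starting from the right. Let $b$ be the ordered product of one factor $N_sN_t/d_{s,0}$ for each pair $s<t$, and a factor $N_t$ if a position $t$ is left over. The corresponding intervals of $1$'s are disjoint, so $e_k(b)\le1$ for all $k$. Now $m_w=b\,h_1^{c_1}\cdots h_n^{c_n}$ for integers $c_k$ with $2c_k=e_k(m_w)-e_k(b)\ge-1$. Hence all $c_k\ge0$, and $m_w\in\mathcal B$.

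By (4), each $d_{k,i}$ is a polynomial in the $h$'s. By (4) and induction, every monomial of $\mu_{k,i}$ has $e_1,\dots,e_k\ge1$. Since $d_{n,0}$ has all $e_t=2$, every monomial of $\mu_{n,i}\mu_{n,j}/d_{n,0}$ has all $e_t\ge1+1-2=0$. So $\mathcal D\subset T[n]^*$. ∎

### Step 3. The invariants annihilate the Adem relations

We have

$$g_2\circ g_1=\Bigl(X-(u_1+u_2)Y+\frac{u_2}{v_1}Y^p,\ \ Y-\Bigl(\frac1{v_1}+\frac1{v_2}\Bigr)Y^p+\frac{Y^{p^2}}{v_1^pv_2}\Bigr).$$

Let $\Gamma\subset\Lambda_2$ be the subalgebra generated by

$$u_1+u_2,\qquad u_2/v_1,\qquad 1/v_1+1/v_2,\qquad (v_1^pv_2)^{\pm1}.$$

**Lemma 3.** *$\Gamma$ annihilates every Adem element.*

*Proof.* Put $W=z(1-z)^{p-1}$. Consider the two algebra maps $\Lambda_2\to E(u_1,u_2)\otimes\mathbb F_p((z))$ that send $(v_1,v_2,u_1,u_2)$ to

$$(1,\ W,\ u_1,\ u_2)\qquad\text{and}\qquad\bigl(z,\ W/z^p,\ u_1+(1-z)u_2,\ zu_2\bigr).$$

They agree on $\Gamma$. On $1/v_1+1/v_2$ this is the identity $(1-z^p)/W=1/z-1$, and on the other generators it is immediate.

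For a Laurent series $Z$, let $\lambda(Z)$ be the constant term of $Z/(1-z)$. Then

$$\lambda\bigl(z^{-b}(1-z)^a\bigr)=(-1)^b\binom{a-1}{b}.\tag{6}$$

We have $\lambda(1)=1$, and $\lambda(W^k)=0$ for $k\ne0$. The latter is clear for $k>0$. For $k=-l<0$ the value is $\binom{pl}{l}=p\binom{pl-1}{l-1}=0$.

Fix $r,s$. The generators of $\Gamma$ are homogeneous in the $v$'s, so it suffices to consider $\phi\in\Gamma$ of the form

$$\phi=\sum_{i,\epsilon,\eta}\phi_i^{\epsilon\eta}\,u_1^\epsilon u_2^\eta\,v_1^{r+s-i}v_2^i,\qquad \phi_i^{\epsilon\eta}\in\mathbb F_p.$$

After multiplication by $W^{-s}$, the two images of $v_1^{r+s-i}v_2^i$ are

$$W^{i-s}\qquad\text{and}\qquad Z_i=z^{r-pi}(1-z)^{(p-1)(i-s)}.$$

Equate the two images of $\phi$, multiply by $W^{-s}$, and apply $\lambda$ to the coefficient of each $u_1^\epsilon u_2^\eta$. This gives

$$\phi_s^{\epsilon0}=\sum_i\lambda(Z_i)\,\phi_i^{\epsilon0},$$

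$$\phi_s^{\epsilon1}=(1-\epsilon)\sum_i\lambda\bigl((1-z)Z_i\bigr)\,\phi_i^{10}+\sum_i\lambda(zZ_i)\,\phi_i^{\epsilon1}.$$

By (6), and because $(-1)^{pi-r}=(-1)^{r+i}$ in $\mathbb F_p$, these equations say exactly that $\phi$ annihilates (A1) and (A2). ∎

**Lemma 4.** $\mathcal D\subset R[n]^*$.

*Proof.* Fix $1\le t<n$, and consider the subalgebra

$$\Gamma_t=\Lambda_{t-1}\otimes\Gamma\otimes\Lambda_{n-t-1}\subset\Lambda_n,$$

with $\Gamma$ in the variables numbered $t$ and $t+1$. By Lemma 3, it annihilates every $w'Aw''\in F[n]$ in which $A$ is an Adem element and $w'$ has length $t-1$.

By Lemma 1,

$$G_n=g_n\circ\cdots\circ g_{t+2}\circ(g_{t+1}\circ g_t)\circ g_{t-1}\circ\cdots\circ g_1.$$

Counting the bracket as one factor, every factor has its coefficients in $\Gamma_t$. Hence so does $G_n$. By (2), $d_{n,0}^{\pm1}\in\Gamma_t$ as well. Therefore $\mathcal D\subset\Gamma_t$.

This holds for every $t$, and $\mathcal D\subset T[n]^*$ by Lemma 2. So $\mathcal D$ annihilates the kernel of $F[n]\to R[n]$. ∎

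### Step 4. Leading monomials

The sequence $(e_n,\dots,e_1)$ determines a monomial, since (1) recovers the numbers $2i_t-\epsilon_t$ successively. Order monomials, and hence words, lexicographically by this sequence. The order is compatible with nonzero products. The *leading* monomial of an element is its largest one.

In each recursion (4), the first summand has $e_k=2$ and the second has $e_k\le1$. Hence

$$d_{n,i}=h_{i+1}\cdots h_n+\text{smaller terms},\qquad \mu_{n,i}=u_{i+1}h_{i+1}\cdots h_n+\text{smaller terms}.\tag{7}$$

**The basic words span $R[n]$.** An Adem relation in positions $t,t+1$ replaces an inadmissible word by words with larger $e_{t+1}$ and the same $e_{t+2},\dots,e_n$. These words are larger. There are finitely many words in each degree, so the rewriting terminates.

**Each basic word gives the leading monomial of an element of $\mathcal D$.** Let $J$ be basic, and write $m_J=u^\epsilon h^a$. Put $a_0=0$ and

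$$c_t=a_{t+1}-a_t-\epsilon_{t+1}\qquad(0\le t<n).$$

By (5),

$$c_t=pi_{t+1}-\epsilon_{t+1}-i_t\ge0\quad(t\ge1),\qquad 2c_0+\sum_k\epsilon_k=e_1\ge0.\tag{8}$$

Define

$$q_J=\mu_{n,0}^{\epsilon_1}\cdots\mu_{n,n-1}^{\epsilon_n}\;d_{n,0}^{c_0}\cdots d_{n,n-1}^{c_{n-1}}.$$

If $c_0<0$, then by (8) there are enough pairs of $\mu$'s to absorb the factors $d_{n,0}^{-1}$. So $q_J$ is a product of generators of $\mathcal D$. By (7), $q_J=m_J+$ smaller terms.

By Lemma 4 the $q_J$ lie in $R[n]^*$. In each degree, they pair with the spanning set of basic words by a unitriangular matrix. Hence the basic words form a basis of $R[n]$, and the $q_J$ form a basis of $R[n]^*$. In particular,

$$R[n]^*=\mathcal D.$$

**The generators are the stated dual basis elements.** Let $g$ be one of the listed generators of $\mathcal D$. By (7) and (5), its leading term is the monomial of the word beside it in the table. That word is allowable by Lemma 2, and admissible because its $c_t$ with $t\ge1$ are all $0$ or $1$. We must show that $g$ contains the monomial of no other basic word.

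The leading monomial of every generator has $v_n$-exponent $1$. Suppose that $m_K$ occurs in $g$, with $K$ basic. Then $e_n(m_K)\le2$, so $m_K$ has $v_n$-exponent at most $1$. Hence $q_K$, a product of generators, is either $1$ or a single generator. It has the same degree as $g$. But the degrees of the generators,

$$2(p^n-p^i),\qquad 2(p^n-p^i)-1,\qquad 2(p^n-p^i-p^j)\quad(i<j),$$

are positive and pairwise distinct. So $q_K=g$, and $m_K$ is the leading monomial of $g$.

**Conclusion.** Inside $F[n]^*$, the inclusion $\rho^*:R[n]^*\subset T[n]^*$ is the inclusion $\mathcal D\subset\mathcal B$, and each functional in the table equals the invariant beside it. Both spaces are graded subalgebras, so the coproduct descends to $T[n]$ and $R[n]$. This proves the theorem. ∎

## 4. Computing duals and Adem relations

The theorem is used in [6] to compute hom-duals and to reduce inadmissible words. Both computations now come from one matrix.

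Fix a degree. For basic words $J,K$ of that degree, let $C_{JK}$ be the coefficient of $m_K$ in $q_J$, computed from (4). Write $Q_K=\rho(K)$.

**Corollary.** *The matrix $C$ is unitriangular, and $q_J=\sum_KC_{JK}Q_K^*$. For an allowable word $w$ of this degree, let $b_J$ be the coefficient of $m_w$ in $q_J$. Then*

$$\rho(w)=\sum_K(C^{-1}b)_K\,Q_K.$$

*Proof.* Unitriangularity was shown in Step 4. By part (c), $\langle q_J,Q_K\rangle=C_{JK}$ and $\langle q_J,\rho(w)\rangle=b_J$. ∎

The Bockstein factors of $q_J$ must be expanded along with the others. For example, for odd $p$,

$$d_{2,1}\mu_{2,0}=(h_2+h_1^p)(u_1+u_2)h_1h_2=(\beta Q^{2p-1}Q^2)^*+(Q^{2p-1}\beta Q^2)^*.$$

The formula displayed in [6, Theorem 4.16] treats those factors as a shift of indices and, read literally, gives only the first term. This does not affect Theorem 4.15.

## References

1. S. R. Bullett and I. G. Macdonald, *On the Adem relations*, Topology 21 (1982), 329–332.
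2. P. H. Chơn, *Modular coinvariants and the mod $p$ homology of $QS^k$*, arXiv:1412.7588.
3. F. R. Cohen, T. J. Lada and J. P. May, *The homology of iterated loop spaces*, Lecture Notes in Math. 533, Springer, 1976, Chapter I.
4. N. H. V. Hưng and N. Sum, *On Singer's invariant-theoretic description of the lambda algebra: a mod $p$ analogue*, J. Pure Appl. Algebra 99 (1995), 297–329.
5. N. E. Kechagias, *Extended Dyer–Lashof algebras and modular coinvariants*, Manuscripta Math. 84 (1994), 261–290.
6. N. E. Kechagias, *Adem relations in the Dyer–Lashof algebra and modular invariants*, Algebr. Geom. Topol. 4 (2004), 219–241; arXiv:math/0404411.
7. I. Madsen, *On the action of the Dyer–Lashof algebra in $H_*(G)$*, Pacific J. Math. 60 (1975), 235–275.
8. H. Mùi, *Modular invariant theory and cohomology algebras of symmetric groups*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 319–369.
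9. H. Mùi, *Homology operations derived from modular coinvariants*, in Algebraic Topology, Göttingen 1984, Lecture Notes in Math. 1172, Springer, 1985, 85–115.
10. D. J. Pengelley and F. Williams, *The odd-primary Kudo–Araki–May algebra of algebraic Steenrod operations and invariant theory*, Geom. Topol. Monogr. 11 (2007), 217–243.
11. W. M. Singer, *Invariant theory and the lambda algebra*, Trans. Amer. Math. Soc. 280 (1983), 673–693.
12. R. Steiner, *Homology operations and power series*, Glasgow Math. J. 24 (1983), 161–168.
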